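\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Bc}{\mathscr{B}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Tm}{\mathcal{T}_{\max}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
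\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}

\begin{document}

\title[Bruhat--Tits subgroups beyond the quasi-split case]{Cohomological kernels of Bruhat--Tits subgroups beyond the quasi-split case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generically trivial torsors under facet stabilizers and parahoric subgroups of a reductive group over a henselian discretely valued field. They always form a finite abelian group. For stabilizers in an arbitrary adjoint group, over an arbitrary residue field, it is an elementary abelian $2$-group of rank at most the number of simple factors. For absolutely almost simple groups that become quasi-split over the maximal unramified extension, we find the largest possible group in each type and each isogeny class, for stabilizers and for parahorics. Without that hypothesis, we show that even a simply connected group can have a non-trivial kernel.
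\end{abstract}

\maketitle

\noindent{\bf Keywords:} Reductive groups, Bruhat--Tits theory, Parahoric subgroups, Galois cohomology, Grothendieck--Serre conjecture.

\tableofcontents

\section*{Introduction}

This article measures the failure of the Grothendieck--Serre principle for Bruhat--Tits subgroups over a henselian base. It continues the work of Zidani \cite{Z1}, who settled the case of quasi-split adjoint groups.
\medskip

Let $R$ be a henselian discrete valuation ring with fraction field $K$ and residue field $\kappa$. Write $L$ for the maximal unramified extension of $K$, and $\Gamma=\Gal(L/K)$. Let $G$ be a reductive $K$-group and $F$ a $\Gamma$-stable facet of the building of $G_L$. Two subgroups of $G(L)$ are attached to $F$: its stabilizer $G(L)_F$ and, when $G_L$ is quasi-split, the parahoric subgroup $P_F$. We are concerned with the kernels
\begin{align*}
\Kc(G,F)&=\Ker\bigl(H^1(\Gamma,G(L)_F)\to H^1(\Gamma,G(L))\bigr),\\
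\Kc^0(G,F)&=\Ker\bigl(H^1(\Gamma,P_F)\to H^1(\Gamma,G(L))\bigr).
\end{align*}
They classify the generically trivial torsors under the corresponding smooth $R$-models of $G$. Bayer-Fluckiger and First asked whether torsors under point stabilizers and parahoric group schemes are determined by their generic fibres \cite[Question 6.4]{BF}.
\medskip

Here is what is known. Bruhat and Tits showed, in other terms, that both kernels vanish if $G$ is simply connected and $G_L$ is quasi-split \cite[5.2.10]{BT2}. They also gave a quasi-split adjoint group of type ${}^2A_3$ with $\Kc\neq 0$ \cite[5.2.13]{BT2}. Bayer-Fluckiger, First and Huruguen proved injectivity for automorphism groups of hereditary orders, and found counterexamples for hereditary orders with involution \cite[Theorem 2.1, Example 4.1]{BFH}.

Zidani expressed $\Kc$ through the affine Tits index and the action of $G(K)$ on it \cite[Th\'eor\`eme 4.3]{Z1}. For $G$ \emph{adjoint and quasi-split}, he deduced that $\Kc^0=0$ and that $\Kc$ has $2^k$ elements, where $k$ is at most the number of unramified factors of type ${}^2A_{4n+3}$ or ${}^2D_n$ \cite[Th\'eor\`emes 6.8 and 6.15]{Z1}. The semi-local versions are in \cite{Z2}.
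\medskip

Our first result removes the assumption that $G$ is quasi-split.

\begin{thmA}[cf.\ Theorem \ref{general} and Corollary \ref{adjointlist}]
Let $G$ be any adjoint semisimple $K$-group. Then $\Kc(G,F)\cong(\ZZ/2)^k$, where $k$ is at most the number of $K$-simple factors of $G$.

If $G_L$ is quasi-split, for instance if $\kappa$ is perfect, then $k$ is at most the number of factors that are Weil restrictions of groups of type
\[
{}^2A_{2m-1}\ (m\geq 2),\quad C_{2m}\ (m\geq 3),\quad {}^1D_n\ (n\geq 5),\quad {}^2D_n\ (n\geq 4),\quad E_7 .
\]
For every collection of such types, this bound is attained over $\RR(\!(t)\!)$.
\end{thmA}

For groups that are not adjoint, the group structure survives but nothing else does.

\begin{thmB}[cf.\ Theorem \ref{general} and Corollary \ref{allgroups}]
For every reductive group $G$, the set $\Kc(G,F)$ is naturally a finite abelian group, and so is $\Kc^0(G,F)$ when it is defined. Every finite abelian group occurs as both kernels for some semisimple group over $\QQ_p(\!(t)\!)$.
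\end{thmB}

Whether $\Kc^0$ can be non-trivial was left open in \cite{Z1} and \cite{Z2}. Zidani has since found tori over $\RR(\!(t)\!)$ whose Kottwitz map is not surjective \cite[\S3]{Z3}, and these have $\Kc^0\neq0$. We know of no earlier semisimple example. Such examples turn out to be common: one is the adjoint real group $\mathrm{PU}(1,3)$, viewed over $\RR(\!(t)\!)$. We classify the types in which they occur.

\begin{thmC}[cf.\ Theorem \ref{classification}]
Consider the absolutely almost simple groups $G$ with $G_L$ quasi-split. For each type and each isogeny class, the largest possible $\Kc^0(G,F)$ and $\Kc(G,F)$ are those of Table \ref{maintable}. In particular, $\Kc^0$ vanishes for all fields, forms and facets exactly in the following cases:
\begin{itemize}
\item simply connected groups;
\item inner forms of $\SL_n/\mu_d$ with $\gcd(d,n/d)=1$, and outer forms with $d$ odd;
\item the types $B_n$, $C_{2m+1}$, ${}^3D_4$, ${}^6D_4$ and ${}^2E_6$.
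\end{itemize}
\end{thmC}

The bounds come from deciding which automorphisms of the affine diagram are induced by $G(K)$. This is the information that the formula of \cite{Z1} takes as input, and it is no longer purely combinatorial when $G$ is not quasi-split.
\medskip

We end with the role of the residue field. Recall that $G_L$ is automatically quasi-split when $\kappa$ is perfect.

\begin{thmD}[cf.\ Theorems \ref{criterion} and \ref{wild}]\leavevmode
\begin{enumerate}
\item Let $\kappa$ be perfect. Then $\Kc^0(G,F)=0$ for all semisimple $K$-groups $G$ and all $F$ if and only if $\kappa$ has dimension at most $1$.
\item There is a simply connected group of type ${}^2A_7$, over a complete field with imperfect residue field, for which $\Kc(G,F)=\ZZ/2$.
\end{enumerate}
\end{thmD}

Thus the hypothesis on $G_L$ cannot be dropped from Table \ref{maintable}, nor from the theorem of Bruhat and Tits on simply connected groups. One point is left open. An adjoint simple factor that is not quasi-split over $L$ contributes at most $\ZZ/2$ in Theorem A, but we do not determine in which types it can contribute.

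\section*{Notations and conventions}

The valuation $v$ is normalized by $v(K^\times)=\ZZ$ and is extended to algebraic extensions and to division algebras. We fix a uniformizer $t$ of $K$, and write $\Oc_E$ for the valuation ring of $E$. Reductive groups are connected. The subgroup $G(K)^+$ is generated by the $K$-points of the root groups of $G$.

Roots and Dynkin diagrams are numbered as in Bourbaki, the extra affine vertex being $0$. We use \cite{Tits} for Tits indices and \cite{KMRT} for classical groups. No characteristic is excluded. Quadratic forms are non-degenerate in the sense that their quadric is smooth.

\section{Reminders on the building and on unramified descent}

Let $\Bc$ be the reduced building of $G_L$ and $\Delta$ its affine Dynkin diagram. The \emph{type} of a facet is the set of vertices of $\Delta$ that label its vertices. The action of $G(L)$ on types is a homomorphism $\xi:G(L)\to\Aut(\Delta)$, whose image $\Xi$ we write additively. The next two facts hold for all $G$ and $\kappa$. They rest on \cite{BT1,Rou} and are collected in \cite[\S\S1--3]{Z1}.
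\medskip

\noindent{\bf (B1)} The group $G(L)^+$ preserves types and is transitive on chambers. Stabilizers of facets are bounded modulo the centre. Let $S'$ be a maximal split torus of $G_L$, with centralizer $Z$. Then $G(L)=G(L)^+Z(L)$, and $Z(L)$ acts on the apartment of $S'$ through a lattice of translations $\Lambda$. The group $\Xi$ is the quotient of $\Lambda$ by the translations in the affine Weyl group. It therefore embeds in the quotient $P^\vee/Q^\vee$ of the coweight lattice by the coroot lattice of a reduced root system whose Weyl group is the relative Weyl group of $G_L$.
\medskip

\noindent{\bf (B2)} The group $\Gamma$ acts compatibly on $G(L)$, $\Bc$, $\Delta$ and $\Xi$. Its action on $\Xi$ is induced by the $*$-action on the relative Dynkin diagram of $G_L$. The fixed set $\Bc^\Gamma$ is the building of $G$, and its facets correspond to the $\Gamma$-stable facets of $\Bc$, called \emph{$\Gamma$-facets}. The maximal $\Gamma$-facets are permuted transitively by $G(K)^+\subset G(L)^+$. Let $\Tm$ be their common type. It follows that the types of $\Gamma$-facets are the $\Gamma$-stable types contained in $\Tm$, and that two $\Gamma$-facets of the same type are conjugate under $G(K)^+$.
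\medskip

Suppose now that $G_L$ is quasi-split. The next two facts are in \cite[\S\S5.1--5.2]{BT2}.
\medskip

\noindent{\bf (B3)} Fix a maximal $\Gamma$-facet $C$. Choose a maximal $K$-split torus $S$ whose apartment contains $C^\Gamma$. One can take $S'$ defined over $K$ and containing $S$, and the apartment of $S$ is then an affine subspace of that of $S'$, with direction $X_*(S)\otimes\RR$. Hence, for $G$ semisimple, \emph{if $x\neq y$ are $\Gamma$-fixed points of $\overline C$, every cocharacter of $S'$ proportional to $y-x$ is defined over $K$.}
\medskip

\noindent{\bf (B4)} The centralizer $T=Z$ is a torus. Let $T(L)^0$ be the group of integral points of its connected N\'eron model. The subgroup $G(L)^0=G(L)^+T(L)^0$ is normal and $\Gamma$-stable, it preserves types, and $P_F=G(L)^0\cap G(L)_F$. The quotient $\Omega=G(L)/G(L)^0$ is a finitely generated abelian group, and $\xi$ induces a surjection $\Omega\to\Xi$. If $G$ is simply connected, then $G(L)=G(L)^+$ and $\Omega=0$.
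\medskip

When $G_L$ is split, $\Omega=X_*(T)/Q^\vee$, the class of $\lambda(t)$ being that of $\lambda$. We choose signs so that $\lambda(t)$ acts as the translation by $\lambda$. If $G$ is moreover absolutely almost simple, then $\Omega=\Xi$. We then take coordinates in which an alcove whose closure contains $C$ has vertices $x_0=0$ and $x_i=\varpi_i^\vee/m_i$. Here the \emph{marks} $m_i$ are the coefficients of the highest root, and $m_0=1$.

In types $B_n$ and $D_n$, let $\omega_v$ be the class of $e_1$. In type $D_n$, it exchanges $0$ with $1$ and $n-1$ with $n$, and fixes the other vertices. The two other non-zero classes send $0$ into $\{n-1,n\}$, and send $i$ to $n-i$ for $2\leq i\leq n-2$. The following formulas for split groups are checked on $T(L)$:
\begin{itemize}
\item on $\PGL_n(L)$, the map $\xi$ is the valuation of the determinant modulo $n$;
\item on $\SO(q)(L)$, it is $\omega_v$ times the valuation of the spinor norm;
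\item for a symplectic (resp.\ proper orthogonal) similitude, the valuation of the multiplier modulo $2$ is its image in $\Xi$ (resp.\ in $\Xi/\langle\omega_v\rangle$).
\end{itemize}

\begin{lem}\label{nonsplit}
Let $G$ be absolutely almost simple, with $G_L$ quasi-split but not split. Then $|\Omega|\leq2$. Moreover $\Omega=0$ if $G$ is trialitarian or if $\pi_1(G)$ has odd order.
\end{lem}

\begin{proof}
If $G$ is trialitarian, so is $G_L$, because the inertia group is normal. Then $G$ is adjoint or simply connected, so $T_L$ is an induced torus and $T(L)/T(L)^0=\Lambda$. The relative root system is $G_2$, so $\Lambda$ lies in the affine Weyl group and $\Omega=0$.

Otherwise $G_L$ splits over a separable quadratic extension $L'/L$, with group $I$. Put $X=X_*(T)$. By the classification of $\ZZ[I]$-lattices, $T_L$ is a product of copies of $\Gm$, $R_{L'/L}\Gm$ and $(R_{L'/L}\Gm)/\Gm$. Inspecting these three tori gives the following.
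\begin{itemize}
\item If $L'/L$ has ramification index $1$, then $\lambda\mapsto\lambda(t)$ maps $X^I$ onto $T(L)/T(L)^0$.
\item Otherwise, let $t'$ be a uniformizer of $L'$. Then $\lambda\mapsto N_{L'/L}(\lambda(t'))$ induces a surjection from $X_I$ onto $T(L)/T(L)^0$.
\end{itemize}
Both maps are functorial, and the $L$-points of the simply connected cover map into $G(L)^+$. Also $H^1(I,Q^\vee)=0$, since $Q^\vee$ is a permutation module. Hence $\Omega$ is a quotient of $\pi_1(G)^I$ or of $\pi_1(G)_I$. Finally, either $\pi_1(G)$ is cyclic and $I$ acts by $-1$, or it is $(\ZZ/2)^2$ and $I$ exchanges the factors.
\end{proof}

\section{Cohomological formulas and lifting lemmas}

From now on $F$ is a $\Gamma$-facet of type $\Tc$. Let $\Xi_K$ and $\Omega_K$ be the images of $G(K)$ in $\Xi$ and $\Omega$. Let $\Xi_\Tc$ be the stabilizer of $\Tc$ in $\Xi$, and put
\[
\Sigma_\Tc=\{\omega\in\Xi \mid \omega\Tc\text{ is $\Gamma$-stable and contained in }\Tm\}.
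\]
By (B1) and (B2), $\Sigma_\Tc$ is the set of $\xi(g)$ such that $gF$ is a $\Gamma$-facet. It is a union of cosets of $\Xi_\Tc+\Xi_K$, and
\begin{equation}\label{inv}
\Sigma_\Tc/\Xi_\Tc\subset(\Xi/\Xi_\Tc)^\Gamma .
\end{equation}
We shall see in Theorem \ref{general} that it is a subgroup.

The first part of the next statement is a case of \cite[Th\'eor\`eme 4.3]{Z1}. The second is proved by the same method.

\begin{prop}\label{formula}
There are natural bijections of pointed sets:
\begin{enumerate}
\item $\Kc(G,F)\cong\Sigma_\Tc/(\Xi_\Tc+\Xi_K)$;
\item $\Kc^0(G,F)\cong\{\omega\in\Omega^\Gamma\mid\xi(\omega)\in\Sigma_\Tc\}/\Omega_K$, if $G_L$ is quasi-split.
\end{enumerate}
\end{prop}

\begin{proof}
For a $\Gamma$-stable subgroup $H$ of $G(L)$, the kernel of $H^1(\Gamma,H)\to H^1(\Gamma,G(L))$ is the set of $G(K)$-orbits in $(G(L)/H)^\Gamma$ \cite[I.5.4]{Serre}.

The set $G(L)/G(L)_F$ consists of the facets whose type lies in $\Xi\Tc$. The map $gP_F\mapsto(gF,[g])$ identifies $G(L)/P_F$ with the set of pairs $(F',\omega)$, where $\omega\in\Omega$ and $F'$ has type $\xi(\omega)\Tc$. Take $\Gamma$-fixed points and divide by $G(K)^+$. By (B2), we obtain $\Sigma_\Tc/\Xi_\Tc$ in the first case and $\{\omega\in\Omega^\Gamma\mid\xi(\omega)\in\Sigma_\Tc\}$ in the second. On these sets $G(K)$ acts by translations.
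\end{proof}

We now give three ways of producing elements of $\Xi_K$. The first is a form of Hilbert's Theorem 90 for orders; compare \cite[\S3]{BFH}.

\begin{lem}\label{h90}
Let $A$ be a central simple $K$-algebra and $P\subset A_L^\times$ a bounded $\Gamma$-stable subgroup. If $g\in A_L^\times$ satisfies $g^{-1}\gamma(g)\in P$ for all $\gamma\in\Gamma$, then $v(\Nrd g)\in v(\Nrd A^\times)$.
\end{lem}

\begin{proof}
If $\kappa$ is finite, then $v(\Nrd A^\times)=\ZZ$. Suppose $\kappa$ is infinite. The $\Oc_L$-span $\mathcal A$ of $P$ is a ring and a finitely generated module, so its elements have integral reduced norm. The module $g\mathcal A$ is $\Gamma$-stable. By Galois descent it has a basis consisting of elements of $A$.

In this basis, $x\mapsto\Nrd(x)/\Nrd(g)$ is a polynomial with integral values on $\Oc_L$-points, hence with integral coefficients. Its reduction is non-zero, because it takes the value $1$ at $g$. It therefore takes a unit value at a point with coordinates in $R$.
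\end{proof}

The following consequence is essentially \cite[Theorem 2.1]{BFH} in the henselian case.

\begin{cor}\label{pgl}
If $G=\PGL_1(A)$, then $\Sigma_\Tc=\Xi_K$.
\end{cor}

\begin{proof}
Write $A_L$ as a matrix algebra over a division algebra. The kernel of $v\circ\Nrd$ on $A_L^\times$ is generated by elementary matrices and by diagonal matrices with unit entries, so it preserves types. Let $P$ be the stabilizer of $F$ in this kernel. If $gF$ is a $\Gamma$-facet, then $g^{-1}\gamma(g)\in P$ for all $\gamma$. Lemma \ref{h90} gives $a\in A^\times$ with $v(\Nrd a)=v(\Nrd g)$, so that $\xi(a)=\xi(g)$.
\end{proof}

For $m_i=1$, the next lemma is the conjugacy of hyperspecial points \cite[5.2.14]{BT2}.

\begin{lem}\label{marks}
Let $G$ be absolutely almost simple and split over $L$, and let $\omega\in\Xi$. If $i$ and $\omega i$ are $\Gamma$-fixed vertices in $\Tm$, then $m_i\omega\in\Xi_K$.
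\end{lem}

\begin{proof}
The element $\omega$ acts on the alcove by $x\mapsto wx+\mu$, where $w$ is in the Weyl group and $\mu\in X_*(T)$ has class $\omega$. Since $m_ix_i\in P^\vee$, we have
\[
\lambda:=m_i(x_{\omega i}-x_i)=(w-1)(m_ix_i)+m_i\mu\in Q^\vee+m_i\mu .
\]
Thus $\lambda$ is a cocharacter with class $m_i\omega$. It is defined over $K$ by (B3), so $\lambda(t)\in G(K)$.
\end{proof}

The third lemma uses Springer's description of anisotropic forms.

\begin{lem}\label{spinor}
Let $q$ be a quadratic form of dimension at least $5$ such that $\SO(q)$ splits over $L$. Then one of the following holds:
\begin{enumerate}
\item some element of $\SO(q)(K)$ has spinor norm of odd valuation;
\item $\Bc^\Gamma$ consists of a single special vertex of $\Bc$.
\end{enumerate}
In case $(2)$, $\Sigma_\Tc=0$ for every group isogenous to $\SO(q)$.
\end{lem}

\begin{proof}
If $v(q(x))$ and $v(q(y))$ have different parities, the element $xy$ of the even Clifford group gives (1). Otherwise, after scaling, all non-zero values of $q$ have even valuation. Then $q$ is anisotropic, since isotropic forms are universal.

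Let $b$ be the polar form and $N=\{x\mid q(x)\in R\}$. For $x,y\in N$ we have $b(x,y)\in R$. Indeed, if not, Hensel's lemma gives $c\in R$ with $q(cx+y)=0$; then $y=-cx$ and $b(x,y)=-2cq(x)\in R$. So $N$ is an $R$-module. It is a lattice, because $b$ is integral on $N$ and its radical is zero or an anisotropic line. By the parity assumption, the reduction $\bar q$ on $N/tN$ is anisotropic.

We claim that $\bar q$ is non-degenerate. This is clear if $\operatorname{char}\kappa\neq2$. Otherwise write $N=N_1\perp N_2$, with $b$ unimodular on $N_1$ and zero modulo $t$ on $N_2$. On $N_2/tN_2$ the form $\bar q$ is totally singular and anisotropic, so it stays anisotropic over the separable closure of $\kappa$. Hence $N_2\otimes L$ is anisotropic, while $N_1\otimes L$ is hyperbolic. Since $\SO(q)_L$ is split, $N_2$ has rank at most $1$, and the claim follows.

Thus $\SO(N,q)$ is a reductive model, and $\Bc^\Gamma$ contains a special vertex of $\Bc$ \cite[4.6.31]{BT2}. It is the only point, as $q$ is anisotropic. The last assertion holds because $\Xi$ acts freely on the special vertices of $\Delta$.
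\end{proof}

\section{Case of adjoint groups}

In this section we make no assumption on $G_L$ or on $\kappa$.

\begin{prop}\label{dichotomy}
Let $G$ be adjoint and absolutely simple. If $(\Xi/\Xi_\Tc)^\Gamma$ has at least three elements, then $\Sigma_\Tc=\Xi_K$.
\end{prop}

\begin{proof}
Since $|\Xi|\geq3$, the relative root system of $G_L$ is $A_r$ $(r\geq2)$, $D_r$ $(r\geq4)$ or $E_6$. By the tables of \cite{Tits}, $G_L$ is of inner type $A$, or is split of type $D_r$ or $E_6$, or has index ${}^1E_{6,2}^{28}$.

Suppose the relative root system is $A_r$. If $G$ were of outer type, some element of $\Gamma$ would reverse the relative diagram and act by $-1$ on the cyclic group $\Xi$. This contradicts the hypothesis, so $G$ is of inner type. Corollary \ref{pgl} then settles the case of absolute type $A$.

In the remaining cases $\Delta$ is $\widetilde D_r$, $\widetilde E_6$ or $\widetilde A_2$, and $|\Xi|\leq4$. The hypothesis forces $\Xi_\Tc=0$, and $\Gamma$ acts trivially on $\Xi$. Now $\Aut(\Delta)$ acts faithfully on the special vertices, and $\Xi$ acts simply transitively on them. So $\Xi$ is its own centralizer, and $\Gamma$ acts on $\Delta$ through $\Xi$. Since $\Gamma$ stabilizes $\Tc$, it acts trivially on $\Delta$. Let $\omega\in\Sigma_\Tc$ be non-zero.

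If $G_L$ is split of type $D_r$, then $\omega_v\Tc\neq\Tc$, so $\Tc$ contains a vertex of mark $1$. Lemma \ref{marks} gives $\omega\in\Xi_K$.

If $G_L$ is split of type $E_6$, then $\Tc$ contains a vertex other than the central one, hence of mark $1$ or $2$. Lemma \ref{marks} gives $\omega\in\Xi_K$, because $\omega$ has order $3$.

Finally, let $G_L$ have index ${}^1E_{6,2}^{28}$. The set $\Tm\supset\Tc\cup\omega\Tc$ contains two $\Gamma$-fixed vertices, so $G$ is isotropic. The distinguished vertices of its Tits index form a non-empty subset of $\{1,6\}$ that is stable under opposition. As $G$ is of inner type, it has rank $2$, and we may take $S'=S_L$ with $S$ split over $K$.

For each relative root $a$, the determinant of $Z$ on the $8$-dimensional root space is a character whose restriction to $S$ is $8a$. Hence $8a(\Lambda)\subset\ZZ$. The roots generate $X^*(S)$ because $G$ is adjoint, so $8\Lambda\subset X_*(S)$. The quotient $\Xi$ of $\Lambda$ has order $3$, so it is generated by $\xi(S(K))$. Thus $\Xi_K=\Xi$.
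\end{proof}

\begin{thm}\label{general}
Let $G$ be a reductive $K$-group.
\begin{enumerate}
\item The set $\Sigma_\Tc$ is a subgroup of $\Xi$. The bijections of Proposition \ref{formula} make $\Kc(G,F)$ a finite abelian group, and likewise $\Kc^0(G,F)$ when $G_L$ is quasi-split.
\item If $G$ is adjoint, $\Kc(G,F)$ is a product of groups of order at most $2$, one for each $K$-simple factor of $G$.
\end{enumerate}
\end{thm}

\begin{proof}
First let $G$ be adjoint and absolutely simple. By Proposition \ref{dichotomy} and \eqref{inv}, either $\Sigma_\Tc=\Xi_K$, or $\Sigma_\Tc/\Xi_\Tc$ is a subset containing $0$ of a group of order at most $2$. In both cases $\Sigma_\Tc$ is a subgroup and $|\Kc(G,F)|\leq2$.

Next let $G=R_{K'/K}G'$, with $K'/K$ finite separable and $G'$ adjoint and absolutely simple. The objects $G(L)$, $\Bc$ and $\Xi$ are products of conjugates of the corresponding objects for $G'$, indexed by $\Gamma/\Gamma'$, where $\Gamma'=\Gal(K'L/K')$; see \cite[Lemme 6.9]{Z1}. Projection to one factor identifies $(\Xi/\Xi_\Tc)^\Gamma$ with $(\Xi'/\Xi'_{\Tc'})^{\Gamma'}$. It matches the images of $\Sigma_\Tc$ and $\Sigma_{\Tc'}$, and the images of $G(K)=G'(K')$. Taking products, we obtain (2), and we see that $\Sigma_\Tc$ is a subgroup for every adjoint group.

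A reductive group has the same building as its adjoint group, and
\begin{equation}\label{isog}
\Sigma_\Tc(G)=\Xi(G)\cap\Sigma_\Tc(G^{\ad}).
\end{equation}
So $\Sigma_\Tc$ is always a subgroup, and $\Kc$ is finite because $\Xi$ is.

For $\Kc^0$, lift $\omega\in\Omega^\Gamma$ to $T(K')$ for some finite Galois extension $K'/K$ inside $L$. Taking the norm shows that $[K':K]\,\omega\in\Omega_K$. So the finitely generated group $\Omega^\Gamma/\Omega_K$ is finite.
\end{proof}

\section{Case of absolutely almost simple groups}

Throughout this section $G$ is absolutely almost simple and $G_L$ is quasi-split. If $G$ is of inner type, then $G_L$ is split and $\Gamma$ acts on $\Delta$ through $\Xi(G^{\ad})$. It therefore acts trivially on $\Omega=\Xi=\pi_1(G)$, and
\begin{equation}\label{inner}
\Kc^0(G,F)=\Sigma_\Tc/\Xi_K,\qquad \Kc(G,F)=\Sigma_\Tc/(\Xi_\Tc+\Xi_K).
\end{equation}

We begin with the outer types.

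\begin{prop}\label{outer}
If $G$ is of outer type, both kernels have order at most $2$. Both vanish if $G$ is trialitarian or if $\pi_1(G)$ has odd order.
\end{prop}

\begin{proof}
Both kernels are subquotients of $\Omega$, so Lemma \ref{nonsplit} applies if $G_L$ is not split. If $G_L$ is split, each kernel is a subquotient of $(\pi_1(G)/\Theta)^\Gamma$, with $\Theta=0$ or $\Theta=\Xi_\Tc$. Either $\pi_1(G)$ is cyclic and some element of $\Gamma$ acts by $-1$, or $\pi_1(G)=(\ZZ/2)^2$ and $\Gamma$ acts non-trivially. In the trialitarian case this last action is irreducible.
\end{proof}

In inner type $A$ the kernels can be large.

\begin{prop}\label{typeA}
Let $n=de$, and let $G=\SL_1(A)/\mu_d$ with $A$ of degree $n$.
\begin{enumerate}
\item The group $\Kc^0(G,F)$ is cyclic, of order dividing $\gcd(d,e)$.
\item The group $\Kc(G,F)$ is cyclic, and its order $m$ satisfies $m\mid e$ and $m^2\mid d$.
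\item Let $K=\QQ_p(\!(t)\!)$ and $m\mid\gcd(d,e)$. There is an algebra $A$ such that $\Kc^0(G,F)=\ZZ/m$ for all $F$. If $m^2\mid d$, then also $\Kc(G,F)=\ZZ/m$ whenever $F^\Gamma$ is a vertex of $\Bc^\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
The group $G$ is the quotient of $\{(a,y)\in\GL_1(A)\times\Gm\mid\Nrd a=y^e\}$ by $\Gm$, embedded by $z\mapsto(z,z^d)$. So $\Xi=e\ZZ/n\ZZ$. By Hilbert's Theorem 90, Corollary \ref{pgl} and \eqref{isog},
\begin{equation}\label{formulaA}
\Kc^0(G,F)=\frac{e\ZZ\cap v(\Nrd A^\times)}{v(\Nrd A^\times\cap K^{\times e})}.
\end{equation}
This group is killed by $d=|\Xi|$, and by $e$ since $\Nrd(a^e)$ is an $e$-th power. This proves (1).

Write $A=M_r(D)$, where $D$ is a division algebra of degree $s$ and ramification index $\rho$. Then $v(\Nrd A^\times)=(s/\rho)\ZZ$. For $j\in e\ZZ\cap s\ZZ$, the element $t^j$ is both a reduced norm and an $e$-th power. So \eqref{formulaA} is also killed by $\rho$, and the order $m$ of its quotient $\Kc(G,F)$ divides $e$ and $\gcd(d,\rho)$.

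The facet $F^\Gamma$ corresponds to a chain of $\Oc_D$-lattices. In a basis adapted to this chain, a uniformizer $\pi_D$ of $D$, viewed as a scalar matrix, stabilizes $F^\Gamma$. Its reduced norm in $A$ has valuation $n/\rho$. Hence $\Xi_\Tc$ contains the subgroup of order $\gcd(d,\rho)$ of $\Xi$. It follows that $m\gcd(d,\rho)$ divides $d$, which proves (2).

For (3), put $s=em$, a divisor of $n$. Let $\mathbb{Q}_{p^s}/\QQ_p$ be unramified of degree $s$, and let $D$ be the cyclic algebra defined by $\QQ_{p^s}(\!(t)\!)/K$ and the element $pt^e$. It splits over $L$. Give $K$ the henselian valuation $w$ of rank $2$ with $w(t)=(1,0)$ and $w(p)=(0,1)$. The vector $w(pt^e)=(e,1)$ has order $s$ modulo $s\ZZ^2$. So $D$ is a division algebra with value group $\ZZ^2+\ZZ\frac1s(e,1)$, and
\[
w(\Nrd D^\times)=s\ZZ^2+\ZZ\,(e,1).
\]
Take $A=M_{n/s}(D)$. Then $v(\Nrd A^\times)=e\ZZ$, so $\rho=m$. If a reduced norm is an $e$-th power, its coefficient on $(e,1)$ is divisible by $e$. Its valuation then lies in $s\ZZ+e^2\ZZ=s\ZZ$. Conversely, $t^s$ is a reduced norm and an $e$-th power. So \eqref{formulaA} equals $e\ZZ/em\ZZ$.

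Now let $F^\Gamma$ be a vertex. By Corollary \ref{pgl} and (B2), every element of $\Xi_\Tc(G^{\ad})$ comes from an element of $A^\times$ that stabilizes $F^\Gamma$. Such an element lies in $\pi_D^{\ZZ}\GL_r(\Oc_D)$, so $\Xi_\Tc\subset(n/m)\ZZ/n\ZZ$. If $m^2\mid d$, this is contained in $\Xi_K=em\ZZ/n\ZZ$, and $\Kc=\Kc^0$.
\end{proof}

We turn to the symplectic and orthogonal groups.

\begin{prop}\label{BCD}
Let $G$ be adjoint and of inner type.
\begin{enumerate}
\item In type $B_n$ $(n\geq2)$, and in type $C_n$ with $n$ odd, $\Sigma_\Tc=\Xi_K$. So both kernels vanish.
\item In type $D_n$ with $n\geq5$ odd, $\Kc^0(G,F)$ has order at most $2$.
\end{enumerate}
\end{prop}

\begin{proof}
In type $B_n$ we have $G=\SO(q)$, and Lemma \ref{spinor} gives $\Xi_K=\Xi$ or $\Sigma_\Tc=0$.

In the other two cases, $G$ is $\mathrm{PGSp}(A,\sigma)$ or $\mathrm{PGO}^+(A,\sigma,f)$, with $A$ of degree $2n$ and exponent at most $2$. As $n$ is odd, $A=M_n(Q)$ for a quaternion algebra $Q$, which splits over $L$. Since $\Sigma_\Tc$ is a subgroup of $\Xi=\ZZ/2$ or $\ZZ/4$, we may assume that $\Sigma_\Tc=\Xi$.

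There is then a proper similitude $g$ over $L$ whose multiplier $\mu$ has odd valuation and such that $gF$ is a $\Gamma$-facet. The elements $g^{-1}\gamma(g)$ lie in the bounded group of proper similitudes that stabilize $F$ and have unit multiplier. Since $\Nrd g=\mu^n$, Lemma \ref{h90} shows that
\begin{equation}\label{oddnorm}
\Nrd(Q^\times)\text{ contains an element of odd valuation.}
\end{equation}

\emph{Type $C_n$.} If $Q$ is split, so is $G$, and $\Xi_K=\Xi$. Otherwise $\sigma$ is adjoint to a diagonal hermitian form over $Q$ with coefficients in $K$. A scalar $z\in Q^\times$ is a similitude with multiplier $\Nrd z$, so $\Xi_K=\Xi$ by \eqref{oddnorm}.

\emph{Type $D_n$.} It suffices to show that $\omega_v\in\Xi_K$. If $Q$ is split, this follows from Lemma \ref{spinor}. Suppose $Q$ is a division algebra. By \eqref{oddnorm} its ramification index is $2$, so its residue algebra $\overline Q$ has dimension at most $2$ over $\kappa$.

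Diagonalize a skew-hermitian form over $Q$ to which $\sigma$ is adjoint. Restricting $(\sigma,f)$ to the $n$ lines, we get a maximal torus $\prod_iT_i$ of $\mathrm O^+(A,\sigma,f)$. Here $T_i$ is the norm-one torus of a separable quadratic subfield $E_i$ of $Q$. If $\chi_i$ is the quadratic character of $E_i$, the absolute Galois group acts by $e_i\mapsto\chi_ie_i$. Since $G$ is of inner type, $\prod_i\chi_i=1$.

Suppose that every $E_i/K$ has ramification index $1$. Then every $E_i$ has residue field $\overline Q$, of degree $2$. This field is separable over $\kappa$. Otherwise the quotient of $\Oc_Q\otimes\Oc_L$ by $\pi_Q$ would be a field, and $Q_L$ would be a division algebra. So all the $E_i$ are isomorphic to one unramified extension, and $\prod_i\chi_i=\chi_1^n\neq1$, a contradiction.

Hence some $E_i$ has ramification index $2$. Let $z$ be a uniformizer of it. As $e_i$ is not in the coroot lattice, the spin cover restricts over $T_i$ to the squaring map. The spinor norm of $z/\bar z\in T_i(K)$ is therefore $z\bar z$, which has valuation $1$. Thus $\omega_v\in\Xi_K$.
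\end{proof}

\begin{prop}\label{SO}
If $G$ is a form of $\SO_{2n}$ with $n\geq3$, then $\Kc(G,F)=0$.
\end{prop}

\begin{proof}
We may assume that $\Xi=\{0,\omega\}$ with $\omega\in\Sigma_\Tc$ and $\omega\Tc\neq\Tc$. We must show that $\omega\in\Xi_K$.

Suppose first that $G_L$ is not split. Then $T_L$ is the product of $\Gm^{n-1}$ and an anisotropic torus, so $\Lambda=X_*(S')=\ZZ^{n-1}$. The affine Weyl group contains the translations $e_i\pm e_j$, and $\Xi\neq0$. So it is the standard group of type $\widetilde B_{n-1}$, and $\Aut(\Delta)=\Xi$. The element $\omega$ exchanges the vertices $0$ and $e_1$ of the alcove and fixes the others. Since $\Gamma$ stabilizes $\Tc$, it acts trivially on $\Delta$. Both exchanged vertices have their type in $\Tc\cup\omega\Tc\subset\Tm$. By (B3), $e_1(t)\in G(K)$, and its image is $\omega$.

Now suppose that $G_L$ is split, so that $\omega=\omega_v$. The set $\Tc'=\Tc\setminus\omega\Tc$ is non-empty and $\Gamma$-stable. It consists of one or two special vertices. If $\Gamma$ fixes one of them, Lemma \ref{marks} applies. Otherwise we can choose the coordinates so that $\Tc'=\{0,n\}$. The points
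\[
x=\tfrac12(x_0+x_n)=(\tfrac14,\dots,\tfrac14),\qquad y=\tfrac12(x_1+x_{n-1})=(\tfrac34,\tfrac14,\dots,\tfrac14,-\tfrac14)
\]
are $\Gamma$-fixed points of $\overline C$. By (B3), $\lambda=e_1-e_n$ is defined over $K$.

Over $L$, the centralizer of $\lambda$ is $\GL_2\times\SO_{2n-4}$. The group $\Gamma$ acts on $X_*(T)$ by signed permutations that fix $\lambda$. So the first factor is defined over $K$ and has split centre. It is therefore $\GL_1(A')$ for a quaternion algebra $A'$, and on it $\xi=(v\circ\Nrd)\,\omega$.

The affine map that replaces the coordinates $(u_1,u_n)$ by $(1-u_n,-u_1)$ sends $x$ to $y$. It is induced by some $g\in A_L'^\times$ with $v(\Nrd g)$ odd. The elements $g^{-1}\gamma(g)$ fix $x$, so Lemma \ref{h90} applies and gives $\omega\in\Xi_K$.
\end{proof}

Two cases of rank $4$ are exceptional, for the same reason.

\begin{prop}\label{rank4}
If $G$ is adjoint of type $C_4$ or ${}^1D_4$, then $\Kc(G,F)=0$.
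\end{prop}

\begin{proof}
Suppose that $\omega\in\Sigma_\Tc$ is not in $\Xi_\Tc+\Xi_K$. The group $\Gamma$ acts on $\Delta$ through $\Xi_\Tc\neq\Xi$. By Lemma \ref{marks}, $\Tc$ contains no $\Gamma$-fixed vertex of mark $1$.

In type $C_4$, $\Gamma$ acts trivially, so $\Tc$ avoids $0$ and $4$. It must then contain exactly one of $1$ and $3$, and both are in $\Tm$. Put $x=x_1$ and $y=x_3$.

In type $D_4$, $\Tc$ contains an end vertex, so $\Gamma$ acts non-trivially. Hence $\Xi_\Tc$ has order $2$, and by triality we may assume that it is $\langle\omega_v\rangle$. All four end vertices lie in $\Tc\cup\omega\Tc\subset\Tm$. Put $x=\frac12(x_0+x_1)$ and $y=\frac12(x_3+x_4)$.

In both cases we have found $\Gamma$-fixed points $x=\frac12(1,0,0,0)$ and $y=\frac12(1,1,1,0)$ of $\overline C$. By (B3), $\lambda=e_2+e_3$ is defined over $K$. Let $H$ be its centralizer. Since $G$ is adjoint, the centre of $H$ is the split torus $\lambda(\Gm)$, so $H(K)\to H^{\ad}(K)$ is onto. The group $H^{\ad}$ is of inner type $A_1\times B_2$ or $A_1^3$. By Corollary \ref{pgl} and Proposition \ref{BCD}, it satisfies $\Sigma=\Xi_K$ for all its $\Gamma$-facets.

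Let $g\in H(L)$ induce the reflection in the root $e_1+e_4$, followed by the translation by $\frac12(1,1,1,1)$. Then $gx=y$ and $\xi(g)\in\omega+\Xi_\Tc$. The elements $g^{-1}\gamma(g)$ lie in the bounded $\Gamma$-stable group $P=H(L)\cap G(L)_x$. By the fixed point lemma \cite[3.2.4]{BT1}, $P\rtimes\Gamma$ fixes a point $x'$ of the building of $H^{\ad}_L$. The point $gx'$ is then also fixed by $\Gamma$.

It follows that some $h\in H(K)$ has the same class as $g$ in $\pi_1(H^{\ad})$. The classes of $g$ and $h$ in $\pi_1(H)$ differ by a multiple of $\lambda$, and $\lambda(t)\in G(K)$. So $\xi(g)\in\Xi_K$, a contradiction.
\end{proof}

It remains to give examples. Outside inner type $A$, groups that come from the residue field suffice.

\begin{lem}\label{constant}
Let $K=\kappa(\!(t)\!)$ and $G=G_0\times_\kappa K$, with $G_0$ absolutely almost simple. Then $\Gamma$ fixes the vertex $0$ and acts on the other vertices by the $*$-action of $G_0$. The set $\Tm$ consists of $0$ and the distinguished vertices of the Tits index of $G_0$. Moreover
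\[
\Xi_K=\{\omega\in\Xi^\Gamma\mid\omega\cdot0\in\Tm\}.
\]
\end{lem}

\begin{proof}
The facets whose closure contains the origin correspond $\Gamma$-equivariantly to the parabolic subgroups of $G_0$ over the separable closure of $\kappa$ \cite[5.1.32]{BT2}. This gives the first two assertions. The group $\Xi_K$ is fixed by $\Gamma$ and preserves $\Tm$, which gives one inclusion. The other is Lemma \ref{marks}.
\end{proof}

With Proposition \ref{formula}, both kernels of such a group can be read off from the Tits index of $G_0$. Table \ref{examples} lists the cases we need. In each line, $\Xi_K$ comes from Lemma \ref{constant}, and the last column follows by moving $\Tc$ by the elements of $\Xi$. In type $A$ these are rotations, in type $C_n$ the map $i\mapsto n-i$, and in type $D_n$ they were described in \S1. In type $E_6$ they fix the vertex $4$ and permute $0,1,6$. In type $E_7$, the non-trivial element exchanges $0$ with $7$ and $1$ with $6$.

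\begin{table}[ht]
\footnotesize\centering\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c l l l l l}
 & $G_0$ & $\Tm$ & $\Tc$ & $\Xi_K$ & Kernels\\ \hline
1 & $\mathrm{SU}(m-1,m+1)/\mu_d$, $d$ even & $\Delta\setminus\{m\}$ & $\{1,2m-1\}$ & $0$ & $\Kc^0=\ZZ/2$; $\Kc=\ZZ/2$ if $m\geq3$\\
2 & $\mathrm{PU}(2,2)$ & $\Delta$ & $\{0,2\}$ & $\{0,2\}$ & $\Kc=\ZZ/2$\\
3 & $\mathrm{PSp}(m-1,m+1)$ & $\{0,2,\dots,2m-2\}$ & $\{2\}$ & $0$ & $\Kc^0=\ZZ/2$; $\Kc=\ZZ/2$ if $m\geq3$\\
4 & $\mathrm{PSO}(n-2,n+2)$ & $\{0,1,\dots,n-2\}$ & $\{2\}$ & $\langle\omega_v\rangle$ & $\Kc^0=\ZZ/2$; $\Kc=\ZZ/2$ if $n\geq5$\\
5 & its half-spin cover, $n\geq6$ even & $\{0,1,\dots,n-2\}$ & $\{2\}$ & $0$ & $\Kc^0=\Kc=\ZZ/2$\\
6 & $\mathrm{PSO}(n-1,n+1)$ & $\Delta$ & $\{0,1\}$ & $\langle\omega_v\rangle$ & $\Kc=\ZZ/2$\\
7 & $\SO(h)$; $\mathrm{PSO}(h)$ if outer & $\ni2$, $\not\ni1$ & $\{2\}$ & $0$ & $\Kc^0=\ZZ/2$\\
8 & $\mathrm{PSO}(h')$, $n$ even & $\{0,2,\dots,n-2\}$ & $\{2\}$ & $0$ & $\Kc^0=(\ZZ/2)^2$\\
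9 & adjoint ${}^1E_{6,2}^{16}$ & $\{0,2,4\}$ & $\{4\}$ & $0$ & $\Kc^0=\ZZ/3$\\
10 & adjoint $E_{7,4}^{9}$ & $\{0,1,3,4,6\}$ & $\{1\}$ & $0$ & $\Kc^0=\Kc=\ZZ/2$\\ \hline
\end{tabular}
\medskip
\caption{Constant groups. Here $m\geq2$ and $n\geq4$.}\label{examples}
\end{table}

The field $\kappa$ is $\RR$ in lines 1--6 and 10, and $\QQ_p$ in line 9; these indices exist by \cite{Tits}. Line 2 is the example of \cite[5.2.13]{BT2}, and line 6 is in \cite{Z1}. Lines 1, 3 and 4 exchange the two residue forms of a hermitian form, as does \cite[Example 4.1]{BFH}.

In lines 7 and 8, take $\kappa=\CC(a,b,c)$ and the quaternion division algebra $Q=(a,b)$, with generators $i,j$. Both $h$ and $h'$ are skew-hermitian forms of rank $n$ over $Q$.

The form $h$ is the sum of a hyperbolic plane and a diagonal form with entries among $i$, $j$, $ij$. Its discriminant is the product of the squares of these entries. Since $n-2\geq2$, it can be made trivial or not, so both ${}^1D_n$ and ${}^2D_n$ occur.

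The form $h'$ is the sum of $n/2-1$ hyperbolic planes and $\langle i,-ci\rangle$. It has trivial discriminant. The last summand is anisotropic: $\bar xix=ci$ would force $\Nrd x=\pm c$, whereas non-zero reduced norms have even $c$-adic valuation.
\medskip

Table \ref{maintable} collects the results of this section.

\begin{table}[ht]
\small\centering\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l l l l}
Type & Isogeny class & $\Kc^0$ & $\Kc$\\ \hline
any & simply connected & $0$ & $0$\\
${}^1A_{n-1}$ & $\SL_n/\mu_d$ & $\ZZ/\gcd(d,n/d)$ & $\ZZ/m(n,d)$\\
${}^2A_{n-1}$, $n\geq3$ & $\SL_n/\mu_d$, $d$ odd & $0$ & $0$\\
${}^2A_{n-1}$, $n\geq4$ & $\SL_n/\mu_d$, $d$ even & $\ZZ/2$ & $\ZZ/2$, but $0$ if $(n,d)=(4,2)$\\
$B_n$, $n\geq2$; $C_n$, $n$ odd & adjoint & $0$ & $0$\\
$C_n$, $n\geq4$ even & adjoint & $\ZZ/2$ & $\ZZ/2$, but $0$ if $n=4$\\
${}^1D_n$, ${}^2D_n$, $n\geq4$ & $\SO_{2n}$ & $\ZZ/2$ & $0$\\
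${}^1D_n$, $n\geq6$ even & half-spin & $\ZZ/2$ & $\ZZ/2$\\
${}^1D_n$, $n\geq4$ even & adjoint & $(\ZZ/2)^2$ & $\ZZ/2$, but $0$ if $n=4$\\
${}^1D_n$, $n\geq5$ odd & adjoint & $\ZZ/2$ & $\ZZ/2$\\
${}^2D_n$, $n\geq4$ & adjoint & $\ZZ/2$ & $\ZZ/2$\\
${}^3D_4$, ${}^6D_4$, ${}^2E_6$ & adjoint & $0$ & $0$\\
${}^1E_6$ & adjoint & $\ZZ/3$ & $0$\\
$E_7$ & adjoint & $\ZZ/2$ & $\ZZ/2$\\ \hline
\end{tabular}
\medskip
\caption{The largest kernels. Here $m(n,d)$ is the largest integer $m$ with $m\mid n/d$ and $m^2\mid d$. The half-spin groups of type $D_4$ are forms of $\SO_8$.}\label{maintable}
\end{table}

\begin{thm}\label{classification}
Let $G$ be absolutely almost simple and quasi-split over $L$. For every $\Gamma$-facet $F$, the groups $\Kc^0(G,F)$ and $\Kc(G,F)$ are isomorphic to subgroups of those given in Table \ref{maintable}. Every entry of the table is attained over a field $\kappa(\!(t)\!)$ with $\kappa$ of characteristic $0$.
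\end{thm}

\begin{proof}
The simply connected case is (B4). The outer types are bounded by Propositions \ref{outer} and \ref{SO}, noting that $\SL_4/\mu_2=\SO_6$.

In inner type, both kernels are subquotients of $\pi_1(G)$ by \eqref{inner}. This bound is improved where needed by Propositions \ref{typeA}--\ref{rank4} and by Theorem \ref{general}(2). The latter gives $|\Kc|\leq2$ for adjoint groups of type ${}^1D_n$, and $\Kc=0$ in type ${}^1E_6$.

The non-zero entries are attained by Proposition \ref{typeA}(3) and Table \ref{examples}.
\end{proof}

\begin{cor}\label{adjointlist}
Let $G$ be an adjoint semisimple group with $G_L$ quasi-split. Then $\Kc(G,F)\cong(\ZZ/2)^k$, where $k$ is at most the number of $K$-simple factors $R_{K'/K}G'$ with $G'$ of type ${}^2A_{2m-1}$ $(m\geq2)$, $C_{2m}$ $(m\geq3)$, ${}^1D_n$ $(n\geq5)$, ${}^2D_n$ $(n\geq4)$ or $E_7$. Equality is attained over $\RR(\!(t)\!)$ for every collection of such types.
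\end{cor}

\begin{proof}
Reduce to the groups $G'$ as in the proof of Theorem \ref{general}, and apply Theorem \ref{classification}. For equality, take products of the groups in lines 1--4, 6 and 10 of Table \ref{examples}.
\end{proof}

\begin{cor}\label{allgroups}
Every finite abelian group is isomorphic to both $\Kc(G,F)$ and $\Kc^0(G,F)$ for some semisimple group $G$ over $\QQ_p(\!(t)\!)$ and some $F$.
\end{cor}

\begin{proof}
Proposition \ref{typeA}(3), with $e=m$ and $d=m^2$, gives $\ZZ/m$. Take products.
\end{proof}

\begin{rem}
Twisting by a cocycle with values in $G(L)_F$ changes neither the type of $G$, nor its isogeny class, nor $G_L$, and $F$ remains a $\Gamma$-facet. So Table \ref{maintable} bounds all the fibres of the two maps of the introduction. In particular, a zero entry means that the map is injective.
\end{rem}

\section{The role of the residue field}

We first let the group vary and keep the field fixed. A perfect field has dimension at most $1$ if all its finite extensions have trivial Brauer group.

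\begin{thm}\label{criterion}
Suppose that $\kappa$ is perfect. The following are equivalent:
\begin{enumerate}
\item $\kappa$ has dimension at most $1$;
\item $\Kc^0(G,F)=0$ for every reductive $K$-group $G$ and every $F$;
\item $\Kc^0(G,F)=0$ for every semisimple $K$-group $G$ and every $F$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (1)$\Rightarrow$(2) is classical. The parahoric group scheme is smooth with connected special fibre, so $H^1(\Gamma,P_F)$ is trivial by Hensel's lemma and Steinberg's theorem \cite[III.2.3]{Serre}. Clearly (2) implies (3).

Suppose (1) fails. Take a non-zero Brauer class over a finite extension of $\kappa$, and a Galois extension that splits it. Pass to the fixed field of a suitable Sylow subgroup, and climb a tower of cyclic extensions of prime degree until the class splits. This yields a finite extension $\kappa'/\kappa$, a cyclic extension $\bar E/\kappa'$ of prime degree $\ell$, and $\bar b\in\kappa'^\times$ that is not a norm from $\bar E$. By Weil restriction along the corresponding unramified extension and Shapiro's lemma, we may assume that $\kappa'=\kappa$.

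Lift $\bar E$ to an unramified extension $E/K$, and $\bar b$ to $b\in R^\times$. Choose a generator $\phi$ of $\Gal(E/K)$. Consider the cyclic division algebras $D_1=(E/K,\phi,t)$ and $D_2=(E/K,\phi,bt)$, and the semisimple group
\[
G=\{(g_1,g_2)\in\GL_1(D_1)\times\GL_1(D_2)\mid\Nrd g_1=\Nrd g_2\}/\Gm .
\]
It is of inner type and splits over $L$. We have $\Omega=\Xi=\ZZ/\ell$, through $v(\Nrd g_1)$. Both groups $v(\Nrd D_i^\times)$ equal $\ZZ$, so $\Sigma_\Tc=\Xi$ by Corollary \ref{pgl} and \eqref{isog}.

The standard uniformizers of $D_1$ and $D_2$ have reduced norms $(-1)^{\ell-1}t$ and $(-1)^{\ell-1}bt$. Reduced norms of units reduce to norms from $\bar E$. So if $g_1\in D_1^\times$ and $g_2\in D_2^\times$ have the same reduced norm, of valuation $j$, then $\bar b^{\,j}$ is a norm from $\bar E$. Hence $\ell\mid j$. Thus $\Xi_K=0$ and $\Kc^0(G,F)=\ZZ/\ell$.
\end{proof}

Finally we show that the first line of Table \ref{maintable} fails when $G_L$ is not quasi-split. Let $K$ be the completion of $\QQ(a_1,b_1,a_2,b_2)$ for the $2$-adic Gauss valuation. It has uniformizer $2$ and residue field $\kappa=\FF_2(a_1,b_1,a_2,b_2)$. Put
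\[
E=K(\sqrt3),\qquad D=(a_1,b_1)\otimes_K(a_2,b_2)\otimes_KE .
\]
Let $\tau$ be the unitary involution of $D$ obtained from the two canonical involutions and the conjugation of $E$. In the proof, $1+\sqrt{-1}$ plays a role similar to that of $\sqrt{-1}$ in the classical examples of biquaternion algebras with non-trivial $SK_1$.

\begin{thm}\label{wild}
Let $G$ be the special unitary group of the skew-hermitian hyperbolic plane over $(D,\tau)$. It is simply connected of type ${}^2A_7$. The group $G(L)$ does not preserve types, and $\Kc(G,F)=\ZZ/2$ for every $\Gamma$-fixed vertex $F$ of $\Bc$.
\end{thm}

\begin{proof}
\emph{The algebra.} Put $r=\sqrt3$ and $\pi=1+r$. Then $\pi$ is a uniformizer of $E$ and of $EL$, we have $\Oc_E=R\oplus Rr$, and
\[
\pi^2=2(2+r),\qquad\pi^4=4(7+4r).
\]
Let $\mathcal M$ be the basis of $D$ formed by the $16$ standard monomials in the quaternion generators. For $m\in\mathcal M$, the square $m^2$ is, up to sign, a squarefree monomial in $a_1,b_1,a_2,b_2$. This monomial is $1$ only for $m=1$.

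The order $\bigoplus_m\Oc_Em$ is commutative modulo $2$. Modulo $\pi$ it is the field $\kappa(\sqrt{a_1},\sqrt{b_1},\sqrt{a_2},\sqrt{b_2})$, which remains a field over the separable closure of $\kappa$. So $D$ and $D_L$ are division algebras with uniformizer $\pi$, and this order is $\Oc_D$.

For each $m\in\mathcal M$, exactly one of $m$ and $rm$ is $\tau$-symmetric. These $16$ elements form a basis of the space of symmetric elements. Since $r\equiv1\pmod\pi$, they reduce to a basis of the residue field. Hence, over $K$ and over $L$, non-zero symmetric elements have valuation in $\ZZ$, and every residue class contains a symmetric element.
\smallskip

\emph{The action on types.} The group $G$ has rank $1$ over $K$ and over $L$. So $\Bc$ is a tree, $\Gamma$ acts trivially on $\Delta$, and $\Tm=\Delta$. The group $Z(L)$ consists of the matrices
\[
z(d)=\operatorname{diag}(d,\tau(d)^{-1}),\qquad d\in D_L^\times,\quad\Nrd d\in L,
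\]
and $z(d)$ acts by a translation proportional to $v(d)\in\frac12\ZZ$. The root groups are parametrized by the symmetric elements $s$. The affine Weyl group is generated by the reflections induced by $n(s)=\left(\begin{smallmatrix}0&s\\-s^{-1}&0\end{smallmatrix}\right)$, for $s\neq0$ \cite[\S6.2]{BT1}. Since $n(s)n(s')=z(-ss'^{-1})$, the element $z(d)$ preserves types exactly when $v(d)\in\ZZ$.

Now $\sqrt{-3}\in L$, so $EL$ contains $d=1+\sqrt{-1}$. This element has valuation $\frac12$, and $\Nrd d=d^4=-4\in L$. Hence $\Xi=\ZZ/2$. For a vertex $F$ we get $\Sigma_\Tc=\Xi$ and $\Xi_\Tc=0$.

It remains to show that $\Xi_K=0$. As $G(K)=G(K)^+Z(K)$, we must show that no $d\in D^\times$ with $v(d)\notin\ZZ$ has reduced norm in $K$.
\smallskip

\emph{The obstruction over $K$.} Multiplying $d$ by a power of $2$, we may write $d=\pi s(1+\pi\epsilon)$, where $s$ is a symmetric unit and $\epsilon=\sum_m\epsilon_mm\in\Oc_D$. Since $\Nrd s\in K$, it is enough to prove that
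\begin{equation}\label{goal}
(7+4r)\Nrd(1+\pi\epsilon)\notin K .
\end{equation}
Let $c_1,\dots,c_4$ be the elementary symmetric functions of the reduced eigenvalues of $\epsilon$, so that
\[
\Nrd(1+\pi\epsilon)=1+\pi c_1+\pi^2c_2+\pi^3c_3+\pi^4c_4 .
\]
The power sum $\Trd(\epsilon^j)$ is $4$ times the coefficient of $1$ in $\epsilon^j$. The ring $\Oc_D/2$ is commutative, and squares in $\Oc_E$ lie in $R+2\Oc_E$. So $\epsilon^2\equiv N\pmod{2\Oc_D}$ for some $N\in R$, whose residue is $\bar N=\sum_m\bar\epsilon_m^2\,\overline{m^2}$. Newton's identities give, in $\Oc_E$,
\[
c_1=4\epsilon_1,\qquad c_2\equiv2N\ (\mathrm{mod}\ 4),\qquad c_3\equiv0\ (\mathrm{mod}\ 4),\qquad c_4\equiv N^2\ (\mathrm{mod}\ 2).
\]
Choose $\alpha\in R$ with residue $\bar\epsilon_1$. Then
\[
\Nrd(1+\pi\epsilon)\equiv1+4(\alpha+N^2)+4(\alpha+N)\,r\pmod 8 .
\]
The coefficient of $r$ in the left side of \eqref{goal} is therefore congruent to $4(1+\alpha+N)$ modulo $8$. If \eqref{goal} failed, we would have in $\kappa$
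\[
\bar\epsilon_1+\bar\epsilon_1^2+\sum_{m\neq1}\bar\epsilon_m^2\,\overline{m^2}=1 .
\]
Embed $\kappa$ in $\FF_2(\!(a_1)\!)(\!(b_1)\!)(\!(a_2)\!)(\!(b_2)\!)$ and take constant terms. A series and its square have the same constant term. A square times a non-trivial squarefree monomial has constant term $0$. So the left side has constant term $0$, which is a contradiction. Thus $\Xi_K=0$, and Proposition \ref{formula} gives $\Kc(G,F)=\ZZ/2$.
\end{proof}

\begin{thebibliography}{KMRT98}

\bibitem[BF17]{BF} E.~Bayer-Fluckiger and U.~A. First, \emph{Rationally isomorphic hermitian forms and torsors of some non-reductive groups}, Adv. Math. \textbf{312} (2017), 150--184.

\bibitem[BFH18]{BFH} E.~Bayer-Fluckiger, U.~A. First and M.~Huruguen, \emph{Orders that are \'etale-locally isomorphic}, arXiv:1804.09527.

\bibitem[BT72]{BT1} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local. I}, Publ. Math. IH\'ES \textbf{41} (1972), 5--251.

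\bibitem[BT84]{BT2} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local. II}, Publ. Math. IH\'ES \textbf{60} (1984), 5--184.

\bibitem[KMRT98]{KMRT} M.-A. Knus, A.~Merkurjev, M.~Rost and J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc. Colloq. Publ. \textbf{44}, 1998.

\bibitem[Rou77]{Rou} G.~Rousseau, \emph{Immeubles des groupes r\'eductifs sur les corps locaux}, th\`ese, Orsay, 1977.

\bibitem[Ser94]{Serre} J.-P. Serre, \emph{Cohomologie galoisienne}, 5th ed., Lecture Notes in Math. \textbf{5}, Springer, 1994.

\bibitem[Tit66]{Tits} J.~Tits, \emph{Classification of algebraic semisimple groups}, Proc. Sympos. Pure Math. \textbf{9}, Amer. Math. Soc., 1966, 33--62.

\bibitem[Zid25a]{Z1} A.~Zidani, \emph{Arithm\'etique des sous-groupes de Bruhat-Tits sur un anneau de valuation discr\`ete hens\'elien}, arXiv:2509.17929. Also circulated as \emph{Questions d'injectivit\'e cohomologique sur les sous-groupes de Bruhat-Tits}.

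\bibitem[Zid25b]{Z2} A.~Zidani, \emph{Arithm\'etique des sch\'emas en groupes de Bruhat-Tits sur un anneau de Dedekind semi-local}, arXiv:2501.13300.

\bibitem[Zid26]{Z3} A.~Zidani, \emph{Answer to a decomposition question on tori raised by Colliot-Th\'el\`ene and Sansuc}, arXiv:2606.11460.

\end{thebibliography}

\end{document}
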